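\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trk}{trk}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\theoremstyle{remark}
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}[Ex]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Ex]{Proposition}
\newtheorem{Lem}[Ex]{Lemma}
\newtheorem{Cor}[Ex]{Corollary}
\newtheorem{Thm}[Ex]{Theorem}

\begin{document}
\title[Vector bundles on nodal curves with rational components]{Semistable vector bundles on nodal curves with rational components}
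\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible components of the moduli stack of semistable sheaves of rank $r$ on a nodal curve correspond to the multidegrees of semistable vector bundles. Teixidor i Bigas found these multidegrees for curves whose components have positive genus. We determine them for every nodal curve, every rank, and every polarization. Each smooth rational component contributes an eigenvalue problem for a product of unitary matrices, and every such problem with rational data occurs on a stable curve of compact type. In rank two, and in any rank if the smooth rational components are disjoint, the answer is given by closed inequalities. The proofs rest on a criterion for gluing arbitrary vector bundles on the components to a semistable bundle.
\end{abstract}
\maketitle

\section*{Introduction}

Seshadri \cite{Sesh} constructed moduli spaces of semistable torsion free sheaves on polarized nodal curves. Up to automorphisms of the curve, these are the boundary fibers of Pandharipande's compactification \cite{Pan} of the universal moduli space of vector bundles. If the curve $C$ is reducible, the moduli space is usually reducible, too. Vector bundles are dense among the sheaves of uniform rank $r$, and those of a fixed multidegree form an irreducible family. Finding the irreducible components therefore means deciding which multidegrees are attained by semistable vector bundles.

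Every subcurve of $C$ imposes a linear condition on the multidegree, the so-called basic inequality. Teixidor i Bigas \cite{T1,T2} showed that these conditions are sufficient if the components of $C$ have positive genus. For a curve of compact type with $M$ components and a generic polarization, this gives $r^{M-1}$ irreducible components. Positive genus is also assumed in later work such as \cite{BF}. Chains of rational curves have been studied in connection with Gieseker's degeneration \cite{NS}. However, the deepest strata of $\overline{\mathcal M}_g$ consist of curves all of whose components are rational, and a single smooth rational component already makes the basic inequalities insufficient (Remark \ref{rem:Basic}). To our knowledge, the components have not been determined for such curves in general.

In this note, we solve the problem for all nodal curves. After a lemma from Schubert calculus, we prove a gluing theorem (Theorem \ref{thm:Glue}). It says that given vector bundles on the normalized components can be glued to a semistable bundle if and only if they carry semistable parabolic structures, of the slopes prescribed by the polarization, whose weights at the two branches of each node add up to one. The given bundles need not be general or semistable. For comparison, the criterion commonly used in degeneration arguments asks that the restrictions to the components be semistable (see \cite{CLV}, Lemma 2.7). The gluing theorem leads to a numerical characterization of the multidegrees of semistable and of stable bundles (Theorem \ref{thm:Main}).

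We then make the answer explicit in two cases. If no two smooth rational components meet, the basic inequalities acquire a correction term (Theorem \ref{thm:Disjoint}). On such a curve of compact type, the number $r^{M-1}$ gets multiplied, asymptotically, by $1-1/m!$ for each rational component with $m$ nodes. In rank two, we find for every nodal curve a parity condition which resembles Tutte's condition for perfect matchings (Theorem \ref{thm:RankTwo}). Finally, we show that the general answer cannot be simpler than the solution of the eigenvalue problem for products of unitary matrices (Theorem \ref{thm:Universal}).

Several ideas come from earlier work. Complementary weights at the branches of a node appear in the factorization theorems for generalized theta functions \cite{NR,DW,Sun}, and Theorem \ref{thm:Glue} may be viewed as their counterpart for semistability. The description of sheaves by data on the normalization is due to Bhosle \cite{Bh}. The combination of general flags with Harder--Narasimhan filtrations goes back to the work of Klyachko \cite{Kly} and Belkale \cite{Be1} on eigenvalue problems. We work over the complex numbers.

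\section{A lemma from Schubert calculus}

Let $W:=\C^r$ with standard basis $b_1,\dots,b_r$, and put $W_{\le i}:=\langle b_1,\dots,b_i\rangle$ and $W_{\ge i}:=\langle b_i,\dots,b_r\rangle$. For a subspace $U\subset W$, define
\[
I(U):=\{\, i\mid U\cap W_{\le i}\ne U\cap W_{\le i-1}\,\},\quad
J(U):=\{\, i\mid U\cap W_{\ge i}\ne U\cap W_{\ge i+1}\,\}.
\]
Both sets have $\dim U$ elements and increase with $U$. For $\la$ in the simplex
\[
\Lambda:=\{\, \la\in\R^r\mid 0\le \la_1\le\cdots\le\la_r\le 1\,\},
\]
we set
\[
\la^+(U):=\sum_{i\in I(U)}\la_i,\qquad \la^-(U):=\sum_{i\in J(U)}(1-\la_i).
\]

Fix non-negative integers $s,s',u$ with
\begin{equation}\label{eq:Range}
\max\{s,s'\}\le u\le \min\{r,s+s'\}.
\end{equation}
The variety
\[
\Omega:=\{\,(U,U')\in \Gr(s,W)\times\Gr(s',W)\mid \dim(U+U')\le u\,\}
\]
is irreducible, because it is the image of a product of Grassmann bundles over $\Gr(u,W)$. For $z\ne0$, define $\gamma(z)\in \GL(W)$ by $\gamma(z)b_k=z^{-k}b_k$, and let
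\[
\Omega(z):=\{\,(U,\gamma(z)U')\mid (U,U')\in\Omega\,\}.
\]
We take the closure of this family over $\mathbb A^1$ and denote its fiber over $0$ by $\Omega(0)$. It is the support of an effective cycle which is rationally equivalent to $\Omega$.

\begin{Lem}\label{lem:Schubert}
Let $(U,U')\in \Gr(s,W)\times\Gr(s',W)$.
\begin{itemize}
\item[\rm i)] If $|I(U)\cup J(U')|\le u$, then $(U,U')\in\Omega(0)$.
\item[\rm ii)] If $(U,U')\in\Omega(0)$, then $\la^+(U)+\la^-(U')\le u$, for every $\la\in\Lambda$.
\end{itemize}
\end{Lem}

\begin{Rem}
For $s=s'=u$, this is the familiar degeneration of the diagonal to a union of products of opposite Schubert varieties. See \cite{Br} for general results of this kind.
\end{Rem}

\begin{proof}[Proof of Lemma {\rm\ref{lem:Schubert}}]
i) Write $I=I(U)$ and $J=J(U')$. The spaces $U$ and $U'$ have bases
\[
y_i=b_i+\sum_{k<i}c_{ik}b_k,\quad i\in I,\qquad y'_i=b_i+\sum_{k>i}c'_{ik}b_k,\quad i\in J.
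\]
For $i\in I\cap J$, replace $y_i$ and $y_i'$ by
\[
y_i(z):=y_i+\sum_{k>i}z^{k-i}c'_{ik}b_k\quad\text{and}\quad
z^i\gamma(z)y_i(z)=y_i'+\sum_{k<i}z^{i-k}c_{ik}b_k.
\]
The resulting subspaces $U_z$ and $U_z'$ converge to $U$ and $U'$, for $z\to 0$. For small $z\neq0$, the intersection $U_z\cap\gamma(z)^{-1}U'_z$ has dimension at least $|I\cap J|\ge s+s'-u$. So, $(U_z,U_z')\in\Omega(z)$.

ii) Put $n:=s+s'-u$. We approach $(U,U')$ along a curve in the family. This gives a discrete valuation ring $R$ with residue field $\C$, fraction field $K$, and valuation normalized by ${\rm val}(z)=1$, as well as subspaces $\mathcal U,\mathcal U'\subset K^r$ which specialize to $U,U'$, such that $\mathcal U\cap\gamma(z)^{-1}\mathcal U'$ contains a subspace $\mathcal W$ of dimension $n$. By the theorem on elementary divisors, there is a basis $x^1,\dots,x^n$ of $\mathcal W\cap R^r$, such that suitable multiples $c_ax^a$ form a basis of $\mathcal W\cap\gamma(z)^{-1}R^r$. The reductions $y^a\in U$ of the vectors $x^a$ are linearly independent, and so are the reductions $y'^a\in U'$ of the vectors $c_a\gamma(z)x^a$.

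Let $m=m_a$ be the index of the last non-zero coordinate of $y^a$, and $m'=m'_a$ the index of the first non-zero coordinate of $y'^a$. Then,
\[
{\rm val}(x^a_m)\le {\rm val}(x^a_{m'})\quad\text{and}\quad {\rm val}(x^a_{m'})-m'\le {\rm val}(x^a_m)-m.
\]
It follows that $m_a\le m'_a$.

Now, if a basis of $U$ has its members in $W_{\le k_1},\dots,W_{\le k_s}$, with $k_1\le\cdots\le k_s$, then the $a$-th smallest element of $I(U)$ is at most $k_a$. Completing $y^1,\dots,y^n$ to a basis of $U$, and arguing in the same way for $U'$, we get
\[
\la^+(U)\le\sum_{a=1}^n\la_{m_a}+(s-n),\qquad \la^-(U')\le\sum_{a=1}^n(1-\la_{m'_a})+(s'-n).
\]
Since $\la_{m_a}\le\la_{m'_a}$, the sum is at most $s+s'-n=u$.
\end{proof}

\section{Gluing parabolic bundles}

Let $C$ be a connected projective nodal curve with irreducible components $C_v$, $v\in V$, and set of nodes $N$. Let $\nu\colon \wt C=\bigsqcup \wt C_v\lra C$ be the normalization and $g_v$ the genus of $\wt C_v$. We label the two points over a node $e$ as $e^+$ and $e^-$. The set of all these points is $P$, and $P_v:=P\cap \wt C_v$.

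Fix $r\ge1$, $\chi\in\Z$, and $\theta\in\R^V$ with $r\sum_v\theta_v=\chi$. For a coherent sheaf $\F$ on $C$ or $\wt C$ whose rank on the component with index $v$ is $\rk_v(\F)$, put
\[
\chi_\theta(\F):=\chi(\F)-\sum_{v\in V}\theta_v\rk_v(\F),\qquad \trk(\F):=\sum_{v\in V}\rk_v(\F).
\]
A torsion free sheaf $\E$ on $C$ of uniform rank $r$ and Euler characteristic $\chi$ is \emph{$\theta$-semistable}, if $\chi_\theta(\F)\le0$, for all subsheaves $\F\subset\E$. It is \emph{$\theta$-stable}, if the inequality is strict for $0\ne\F\ne\E$. Seshadri's notion for a polarization with degrees $\ell_v>0$ is the case $\theta_v=\chi\ell_v/(r\sum_w\ell_w)$.

In this section, $E$ is a fixed vector bundle of rank $r$ on $\wt C$ with $\chi(E)=\chi+r|N|$. Subbundles of $E$ may have different ranks on different components. A \emph{framing} $\phi$ is a collection of isomorphisms $\phi_p\colon E_{|p}\lra W$, $p\in P$. The group $G:=\GL(W)^P$ acts simply transitively on the framings. By gluing along the maps $\phi_{e^-}^{-1}\circ\phi_{e^+}$, we obtain a vector bundle $\E_\phi$ on $C$.

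For a subbundle $F\subset E$, write $F_p:=\phi_p(F_{|p})\subset W$. The saturated subsheaves of $\E_\phi$ are the sheaves $\E_\phi\cap\nu_\star F$, and
\begin{equation}\label{eq:Sub}
\chi_\theta(\E_\phi\cap\nu_\star F)=\chi_\theta(F)-\sum_{e\in N}\dim(F_{e^+}+F_{e^-}).
\end{equation}

Next, let $\la=(\la^e)_{e\in N}\in\Lambda^N$. For $p=e^\pm$, set $w_p(U):=(\la^e)^\pm(U)$, and define
\[
\deg_{\phi,\la}(F):=\chi_\theta(F)-\sum_{p\in P}w_p(F_p).
\]
Note that $\deg_{\phi,\la}(E)=0$. We call $(\phi,\la)$ \emph{balanced}, if $\deg_{\phi,\la}(F)\le0$ holds for all subbundles $F\subset E$.

\begin{Rem}\label{rem:Par}
i) On $\wt C_v$, the function $\deg_{\phi,\la}$ is a parabolic degree, up to a multiple of the rank. At $e^+$, the flag is given by the spaces $W_{\le i}$ and the weights are $-\la^e_1\ge\cdots\ge-\la^e_r$. At $e^-$, the flag is given by the spaces $W_{\ge i}$ and the weights are $\la^e_r-1\ge\cdots\ge\la^e_1-1$. The pair $(\phi,\la)$ is balanced if and only if each $E_v:=E_{|\wt C_v}$ is a semistable parabolic bundle with $\deg_{\phi,\la}(E_v)=0$.

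ii) We allow two weights at a point to differ by exactly one. This is harmless. An elementary transformation at the point merges the two weights and induces a bijection on subbundles which preserves the parabolic degree. It is reversed by choosing a subspace of the appropriate dimension in the merged step of the flag.

iii) As in \cite{MCS}, Section 2, we use the Harder--Narasimhan filtration on the disconnected curve $\wt C$, here for the slope $\deg_{\phi,\la}/\trk$. It is assembled from the filtrations of the parabolic bundles $E_v$. Its polygon is the concave envelope of the points $(\trk(F),\deg_{\phi,\la}(F))$, and each vertex is attained by exactly one subbundle.
\end{Rem}

\begin{Thm}\label{thm:Glue}
The following assertions are equivalent.
\begin{itemize}
\item[\rm i)] There is a $\theta$-semistable vector bundle $\E$ on $C$ with $\nu^\star\E\cong E$.
\item[\rm ii)] There is a balanced pair $(\phi,\la)$.
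\end{itemize}
\end{Thm}

We first translate both conditions into statements about Grassmannians. The \emph{type} $\tau$ of a subsheaf of $E$ is the list of its ranks and degrees on the components. It determines the number $\chi_\theta(\tau)$ and the rank $s_p$ at each $p\in P$. The degrees of subsheaves of each $E_v$ are bounded from above, so that only finitely many types with $\chi_\theta(\tau)\ge0$ occur. Let
\[
Z_\tau(\phi)\subset\prod_{p\in P}\Gr(s_p,W)
\]
be the set of tuples $(U_p)$ for which there is a subsheaf $F\subset E$ of type $\tau$ whose fiber at $p$ is mapped into $U_p$ by $\phi_p$, for all $p$. This set is closed, since Quot schemes are projective. Moreover, $Z_\tau(g\phi)=gZ_\tau(\phi)$, for $g\in G$.

A pair $(\tau,\ul u)$, $\ul u\in\Z^N$, is \emph{critical}, if $\tau$ occurs, each triple $(s_{e^+},s_{e^-},u_e)$ satisfies \eqref{eq:Range}, and $\sum_eu_e<\chi_\theta(\tau)$. There are finitely many critical pairs. For each of them, let $\Omega_{\ul u}$ and $\Omega_{\ul u}(z)$ be the products over the nodes of the varieties from Section 1.

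\begin{Lem}\label{lem:Translate}
{\rm i)} The bundle $\E_\phi$ is $\theta$-semistable if and only if $Z_\tau(\phi)\cap\Omega_{\ul u}=\varnothing$, for all critical pairs.

{\rm ii)} If $(\phi,\la)$ is balanced, then $\sum_pw_p(U_p)\ge\chi_\theta(\tau)$, for all $(U_p)\in Z_\tau(\phi)$.
\end{Lem}

\begin{proof}
If only subbundles were allowed in the definition of $Z_\tau(\phi)$, this would be \eqref{eq:Sub} and the definition of a balanced pair. In general, let $F$ be a subsheaf belonging to $(U_p)$, $\overline F$ its saturation, and $l_p$ the length of $\overline F/F$ at $p$. Then, $\dim(U_p\cap\overline F_p)\ge s_p-l_p$. Replacing $U_p$ by $\overline F_p$ therefore raises $w_p(U_p)$ by at most $l_p$, and the same goes for the dimension of the sum of $U_p$ with another subspace. On the other hand, $\chi_\theta(\overline F)\ge\chi_\theta(F)+\sum_pl_p$. So, any violation of the inequalities by $F$ gives one by $\overline F$.
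\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:Glue}}]
\textbf{ii) $\Longrightarrow$ i).} By Lemma \ref{lem:Translate}, ii), and Lemma \ref{lem:Schubert}, ii), the set $Z_\tau(\phi)$ is disjoint from $\Omega_{\ul u}(0)$, for all critical pairs. By properness, there is a $z\ne0$, such that it is disjoint from $\Omega_{\ul u}(z)$, for all critical pairs. Replace each $\phi_{e^-}$ by $\gamma(z)^{-1}\circ\phi_{e^-}$. According to Lemma \ref{lem:Translate}, i), the new framing defines a $\theta$-semistable bundle.

\textbf{i) $\Longrightarrow$ ii).} \emph{Step 1. General framings.} Write $\E\cong\E_{\phi^0}$. Let $(\tau,\ul u)$ be critical and $Z$ an irreducible component of $Z_\tau(\phi^0)$. By Lemma \ref{lem:Translate}, i), we have $[Z]\cdot[\Omega_{\ul u}]=0$. By Kleiman's theorem \cite{Kl}, a general translate $gZ$ meets every component of $\Omega_{\ul u}(0)$ properly. So, $gZ\cap\Omega_{\ul u}(0)$ is the support of an effective cycle of class zero on a projective variety, and must be empty. Lemma \ref{lem:Schubert}, i), now shows that there is a dense open set $\Phi$ of framings, such that
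\begin{equation}\label{eq:Generic}
\chi_\theta(F)\le\sum_{e\in N}\bigl|I(F_{e^+})\cup J(F_{e^-})\bigr|
\end{equation}
holds for all $\phi\in\Phi$ and all subbundles $F\subset E$.

\emph{Step 2. Minimizing the instability.} Let $\Pi_{\phi,\la}\colon[0,r|V|]\lra\R$ be the Harder--Narasimhan polygon, and put
\[
\Psi(\phi,\la):=\int_0^{r|V|}\Pi_{\phi,\la}'(x)^2\,dx.
\]
The polygon vanishes at both ends. Thus, only subbundles with $\chi_\theta(F)\ge0$ contribute to it. For these, there are finitely many possibilities for the type and the sets $I(F_{e^+})$, $J(F_{e^-})$, and these data determine $\deg_{\phi,\la}(F)$ as an affine function of $\la$. Consequently, the slopes of $\Pi_{\phi,\la}$ are Lipschitz functions of $\la$, and only finitely many functions $\Psi(\phi,\cdot)$ occur as $\phi$ varies. So, $\Psi$ attains its minimum on $\Phi\times\Lambda^N$, say at $(\phi,\la)$. If the minimum is zero, then $(\phi,\la)$ is balanced. Assume that it is positive. Let
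\[
0=F^0\subsetneq F^1\subsetneq\cdots\subsetneq F^n=E
\]
be the Harder--Narasimhan filtration and $\sigma_1>\cdots>\sigma_n$ its slopes. Then, $\sigma_1>0$.

For $e\in N$ and $1\le i\le r$, define
\begin{align*}
\sigma^+_{e,i}&:=\sigma_a,\quad\text{if } i\in I(F^a_{e^+})\setminus I(F^{a-1}_{e^+}),\\
\sigma^-_{e,i}&:=\sigma_a,\quad\text{if } i\in J(F^a_{e^-})\setminus J(F^{a-1}_{e^-}).
\end{align*}
A \emph{block} of $\la^e$ is a maximal interval of indices on which $\la^e$ is constant. If we compose the maps $\phi_{e^\pm}$ with matrices which are block diagonal for these blocks, the function $\deg_{\phi,\la}$ does not change. For a general choice of the matrices, the framing stays in $\Phi$, and the subspaces which the $F^a$ induce in each block are transverse to the standard flags. We may therefore assume that, for every block $B$ and every $a$, the set $I(F^a_{e^+})\cap B$ is a final segment of $B$ and $J(F^a_{e^-})\cap B$ is an initial segment. This means that
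\begin{equation}\label{eq:Monotone}
\Delta_{e,i}:=\sigma^-_{e,i}-\sigma^+_{e,i}\quad\text{is non-increasing in $i$ on each block.}
\end{equation}

\emph{Step 3. Varying the weights.} Let $\la+\delta\in\Lambda^N$, with $\delta$ small. By the finiteness noted above and Remark \ref{rem:Par}, iii), each $F^a$ still gives a vertex of $\Pi_{\phi,\la+\delta}$. The difference $h:=\Pi'_{\phi,\la+\delta}-\Pi'_{\phi,\la}$ is $O(\|\delta\|)$. Its integral over $[\trk(F^{a-1}),\trk(F^a)]$ is the change in $\deg_{\phi,\la}(F^a)-\deg_{\phi,\la}(F^{a-1})$. Expanding $(\Pi'_{\phi,\la}+h)^2$, we find
\[
\Psi(\phi,\la+\delta)=\Psi(\phi,\la)+2\sum_{e,i}\Delta_{e,i}\,\delta^e_i+O(\|\delta\|^2).
\]
If the value of $\la^e$ on a block is less than one, we may increase the last entry of the block. By minimality, $\Delta_{e,i}\ge0$ holds for that entry and hence, by \eqref{eq:Monotone}, on the whole block. If the value is positive, we may decrease the first entry and get $\Delta_{e,i}\le0$ on the whole block. Thus,
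\[
\sigma^+_{e,i}>\sigma^-_{e,i}\ \Longrightarrow\ \la^e_i=1,\qquad \sigma^+_{e,i}<\sigma^-_{e,i}\ \Longrightarrow\ \la^e_i=0.
\]
Put $I:=I(F^1_{e^+})$ and $J:=J(F^1_{e^-})$. Since $\sigma_1$ is the largest slope, we have $\la^e_i=1$ on $I\setminus J$ and $\la^e_i=0$ on $J\setminus I$. So,
\[
\sum_{i\in I}\la_i^e+\sum_{i\in J}(1-\la_i^e)=|I\cup J|.
\]
Now, \eqref{eq:Generic} gives $\deg_{\phi,\la}(F^1)\le0$. This contradicts $\sigma_1>0$.
\end{proof}

\section{Multidegrees of semistable vector bundles}

Let $\ul d\in\Z^V$ be a multidegree and $\chi_v:=d_v+r(1-g_v)$. We always assume $\sum_v\chi_v=\chi+r|N|$. For $\alpha\in\R^r$, write $|\alpha|:=\alpha_1+\cdots+\alpha_r$. A unitary matrix has \emph{exponents} $\alpha$, if its eigenvalues are $\exp(2\pi{\rm i}\alpha_j)$, $j=1,\dots,r$.

We say that $\ul d$ is \emph{$\theta$-admissible}, if there are vectors $\alpha^p\in[0,1]^r$, $p\in P$, with $\alpha^{e^+}+\alpha^{e^-}=(1,\dots,1)$, $e\in N$, which satisfy the following conditions.
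\begin{itemize}
\item[(a)] For every $v\in V$, one has $\sum_{p\in P_v}|\alpha^p|=\chi_v-r\theta_v$.
\item[(b)] For every $v$, such that $C_v$ is smooth and rational, there are unitary matrices $A_p$ with exponents $\alpha^p$, $p\in P_v$, whose product is $\exp(-2\pi{\rm i}\theta_v)\cdot{\rm id}$.
\end{itemize}

\begin{Rem}
The order of the factors in (b) is irrelevant. Agnihotri and Woodward \cite{AW} and Belkale \cite{Be1} showed that, in the presence of (a), condition (b) is equivalent to finitely many linear inequalities in the ordered exponents. These are indexed by non-zero Gromov--Witten invariants of Grassmannians and can be generated recursively \cite{Be2}. So, admissibility is the solvability of an explicit finite system of linear inequalities. It depends on $C$ only through the dual graph and the genera $g_v$.
\end{Rem}

\begin{Thm}\label{thm:Main}
{\rm i)} There is a $\theta$-semistable vector bundle of rank $r$ and multidegree $\ul d$ on $C$ if and only if $\ul d$ is $\theta$-admissible. These multidegrees are in bijection with the irreducible components of the stack of $\theta$-semistable sheaves of uniform rank $r$ and Euler characteristic $\chi$.

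{\rm ii)} Suppose that $C$ has arithmetic genus $g\ge2$. There is a $\theta$-stable vector bundle of rank $r$ and multidegree $\ul d$ if and only if $\ul d$ is $\theta'$-admissible, for all $\theta'$ close to $\theta$ with $r\sum_v\theta'_v=\chi$. These multidegrees are in bijection with the irreducible components of the moduli space of $\theta$-stable sheaves.
\end{Thm}

We will use the theorem of Mehta and Seshadri \cite{MS}, which holds in every genus \cite{Bi,Sim}, in the following form. Let $X$ be a smooth connected projective curve of genus $h$ with marked points $p_1,\dots,p_m$. Let $\alpha^1,\dots,\alpha^m\in[0,1]^r$, $d\in\Z$, and $t\in\R$ satisfy $\sum_k|\alpha^k|=d+r(1-h)-rt$. Then, $X$ carries a semistable parabolic bundle of rank $r$ and degree $d$ with weights $-\alpha^k$ at $p_k$ if and only if there are unitary matrices $A_k$ with exponents $\alpha^k$ and unitary matrices $B_j,B_j'$, such that
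\begin{equation}\label{eq:MS}
[B_1,B_1']\cdots[B_h,B_h']\cdot A_1\cdots A_m=\exp(-2\pi{\rm i}t)\cdot{\rm id}.
\end{equation}
One reduces this to the usual case of parabolic degree zero by putting a scalar weight at an additional point, and by Remark \ref{rem:Par}, ii).

\begin{proof}[Proof of Theorem {\rm\ref{thm:Main}}]
i) Given a semistable bundle, Theorem \ref{thm:Glue} provides a balanced pair $(\phi,\la)$. Set $\alpha^{e^+}:=\la^e$. By Remark \ref{rem:Par}, i), condition (a) holds, and (b) follows from \eqref{eq:MS}.

Conversely, let $\ul d$ be admissible. We claim that \eqref{eq:MS} can be solved on every $\wt C_v$, with $t=\theta_v$. If $C_v$ is smooth and rational, this is (b). For the other components, we use that every element of ${\rm SU}(r)$ is a commutator \cite{Go}. By (a), the two sides of \eqref{eq:MS} have the same determinant. This settles the case $g_v\ge1$. If $g_v=0$ and $C_v$ has a node $e$, choose the matrices at the points of $P_v\setminus\{e^\pm\}$ arbitrarily with the given exponents. Since $|\alpha^{e^+}|+|\alpha^{e^-}|=r$, the missing factor has determinant one. Write it as $A\cdot(BA^{-1}B^{-1})$, and replace $\alpha^{e^+}$ by exponents of $A$ and $\alpha^{e^-}$ by the complementary vector. This affects neither (a) nor the other components.

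We thus obtain a semistable parabolic bundle of degree $d_v$ on each $\wt C_v$. Refine the parabolic flags to complete flags, choose a framing $\phi$ which takes these to the flags in Remark \ref{rem:Par}, i), and let $\la^e$ be the increasing rearrangement of $\alpha^{e^+}$. Then, $(\phi,\la)$ is balanced, and Theorem \ref{thm:Glue} applies.

Every torsion free sheaf of uniform rank $r$ is the kernel of a map $\nu_\star E\lra\bigoplus_eR_e$ in which $R_e$ is an $r$-dimensional quotient of $E_{|e^+}\oplus E_{|e^-}$ \cite{Bh}. These kernels form a flat family over a product of Grassmannians, and its general member is locally free. So, vector bundles are dense. Those of multidegree $\ul d$ form an irreducible open substack, and (semi)stability is an open condition. This proves the statements about components in i) and ii).

ii) A $\theta$-stable bundle is $\theta'$-stable for $\theta'$ near $\theta$, because there are finitely many multiranks and Euler characteristics are integers. Conversely, assume that $\ul d$ is admissible for the vertices of a small simplex around $\theta$ in the hyperplane $r\sum_v\theta'_v=\chi$. A very general bundle $\E$ is then semistable for all these vertices, and hence for $\theta$. Suppose that a proper non-zero saturated subsheaf $\E\cap\nu_\star F$ has $\chi_\theta=0$. It must have uniform rank $s$, $0<s<r$, since it would otherwise destabilize $\E$ for one of the vertices. Write $\dim(F_{e^+}+F_{e^-})=s+k_e$. By \eqref{eq:Sub}, we have $s\sum_vd_v-r\deg(F)=-r\sum_ek_e$. Inequality \eqref{eq:Count} from the appendix gives
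\[
-r\sum_ek_e+s(r-s)(1-g+|N|)\ge\sum_e(s-k_e)(r-s-k_e).
\]
This says $s(r-s)(1-g)\ge\sum_ek_e^2$, which is impossible for $g\ge2$.
\end{proof}

The rank enters the answer only through the slopes $d_v/r$.

\begin{Prop}\label{prop:Convex}
For fixed $C$ and $\theta$, there is a convex subset $K\subset\Q^V$, such that a $\theta$-semistable vector bundle of rank $r$ and multidegree $\ul d$ exists if and only if $\ul d/r\in K$.
\end{Prop}

\begin{proof}
Let $K$ be the set of the vectors $\ul d/r$ of $\theta$-semistable bundles of all ranks. Direct sums show that $K$ is convex. It remains to see that existence for $(mr,m\ul d)$ implies existence for $(r,\ul d)$. Suppose that a very general bundle $\E$ with invariants $(r,\ul d)$ is destabilized by $\E\cap\nu_\star F$. By Proposition \ref{prop:Unobstructed}, i), the subbundle $F$ is unobstructed. Then, $F^{\oplus m}$ is unobstructed for $\E^{\oplus m}$. By Proposition \ref{prop:Unobstructed}, ii), the general bundle with invariants $(mr,m\ul d)$ is unstable, and hence all of them are.
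\end{proof}

\subsection*{Disjoint rational components}

Let $V_0\subset V$ be the set of smooth rational components and $V_+:=V\setminus V_0$. For $Z\subset V$, let $C_Z$ be the corresponding subcurve, $n(Z)$ the number of nodes of $C$ which lie on $C_Z$, and
\[
\beta(Z):=\sum_{v\in Z}(\chi_v-r\theta_v)-r\,n(Z).
\]
The \emph{basic inequalities} are $\beta(Z)\le0$, $Z\subset V$. They arise from \eqref{eq:Sub} by taking $F=\bigoplus_{v\in Z}E_v$. For $v\in V_0$, let $a_{v,1}\ge\cdots\ge a_{v,r}$ be the integers with sum $d_v$ and $a_{v,1}-a_{v,r}\le1$. Put
\[
c_{v,j}:=a_{v,j}+1-\theta_v,\qquad \psi_v(k):=\sum_{j=1}^r\max\{0,c_{v,j}-k\}.
\]
Finally, let $k_v(Z)$ be the number of nodes on $C_v$ which do not lie on $C_Z$.

\begin{Thm}\label{thm:Disjoint}
Assume that no two smooth rational components of $C$ meet. Then, a $\theta$-semistable vector bundle of rank $r$ and multidegree $\ul d$ exists if and only if
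\begin{equation}\label{eq:Disjoint}
\beta(Z)+\sum_{v\in V_0}\psi_v\bigl(k_v(Z)\bigr)\le0,\quad\text{for all } Z\subset V_+.
\end{equation}
\end{Thm}

\begin{proof}
Let $\E$ be semistable, $E=\nu^\star\E$, and $Z\subset V_+$. Take $F_v=E_v$ for $v\in Z$, and $F_v=0$ for $v\in V_+\setminus Z$. For $v\in V_0$, let $s$ be the number of indices $j$ with $c_{v,j}>k_v(Z)$, and let $F_v$ be the sum of the $s$ largest summands in a splitting of $E_v$. Its degree is at least $a_{v,1}+\cdots+a_{v,s}$. So, the right hand side of \eqref{eq:Sub} is at least the left hand side of \eqref{eq:Disjoint}.

For the converse, consider the following transportation problem. The consumers are the elements $w\in V_+$, with demand $\chi_w-r\theta_w$, and the pairs $(v,j)$, $v\in V_0$, $1\le j\le r$, with demand $c_{v,j}$. The suppliers are the pairs $(e,j)$, $e\in N$, $1\le j\le r$, each with supply one. The supplier $(e,j)$ may serve the components through $e$, where a component $v\in V_0$ is to be read as $(v,j)$. Total supply and total demand are both $r|N|$.

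A set of consumers consists of a subset $Z\subset V_+$ and subsets $J_v\subset\{1,\dots,r\}$, $v\in V_0$. By our assumption on $C$, it has access to the supply $r\,n(Z)+\sum_v|J_v|k_v(Z)$. By \eqref{eq:Disjoint}, this is at least its demand. Applying this to all consumers but one, we see that the demands are non-negative. The supply--demand theorem \cite{Ga} now gives a distribution of the supplies which meets all demands exactly. Let $\alpha^{e^\pm}_j$ be the amount which $(e,j)$ sends to the side of $e^\pm$, split arbitrarily if both sides belong to the same component. Then, (a) holds. For $v\in V_0$, we have $\sum_{p\in P_v}\alpha^p_j=c_{v,j}\equiv-\theta_v$ modulo $\Z$. So, diagonal matrices solve (b).
\end{proof}

\begin{Rem}\label{rem:Basic}
For $V_0=\varnothing$, we recover the result of Teixidor i Bigas. If there is a $v\in V_0$, the basic inequalities are insufficient in every rank $r\ge2$. Indeed, choose $\ul d$ with $r\nmid d_v$ and complementary vectors $\alpha^p$ which vanish for $p\in P_v$, and define $\theta$ by (a). The basic inequalities follow from (a). But (a) forces $\alpha^p=0$, $p\in P_v$, and $\theta_v\notin\Z$, so that (b) fails.
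\end{Rem}

\begin{Cor}
Let $C$ be of compact type with $M\ge2$ components, and assume that no two rational components meet. Suppose $\theta_v\notin\Z$ and put $m_v:=|P_v|$, for $v\in V_0$. Then, the number of irreducible components of the stack of $\theta$-semistable sheaves of uniform rank $r$ is
\[
r^{M-1}\prod_{v\in V_0}\Bigl(1-\frac1{m_v!}\Bigr)+O(r^{M-2}).
\]
The implied constant depends only on $M$.
\end{Cor}

\begin{proof}
Since the dual graph is a tree, the equations $t_{e^+}+t_{e^-}=r$ and $\sum_{p\in P_v}t_p=\chi_v-r\theta_v$ have a unique solution. The map $\ul d\mapsto(t_{e^+})$ identifies the multidegrees with a translate of $\Z^N$, and $|N|=M-1$. Moreover, $-\beta(Z)$ is the sum of the $t_p$ over the points $p$ which lie outside $Z$ and are glued to a point of $Z$. Hence, the left hand side of \eqref{eq:Disjoint} is a sum of terms of two kinds. These are terms $-t_p$, for nodes between two components in $V_+$, and, for each $v\in V_0$, one term
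\[
\psi_v(m_v-|S|)-\sum_{p\in S}t_p,\quad S\subset P_v.
\]
The latter is non-negative for $S=\varnothing$ and $S=P_v$. Letting $Z$ consist of the elements of $V_+$ in suitable branches of the tree, we can make any prescribed term appear while all the others are of this non-negative sort. So, \eqref{eq:Disjoint} holds if and only if all possible terms are non-positive.

Fix $v\in V_0$, and put $m:=m_v$, $x_p:=t_p/r$, and $\sigma:=\sum_{p\in P_v}x_p$. Let $c\in(0,1)$ be congruent to $-\theta_v$ modulo $\Z$. The numbers $c_{v,j}$ take at most two adjacent values in $c+\Z$, and their mean is $\sigma$. This gives
\[
\psi_v(k)/r=\max\bigl\{\,0,\ \sigma-k,\ c(\sigma-k+1-c)\,\bigr\},\quad k\in\Z.
\]
The conditions at $v$ thus say that $x\in[0,1]^{P_v}$ and
\[
\sum_{p\in S}\frac{x_p}{c}+\sum_{p\in P_v\setminus S}\frac{1-x_p}{1-c}\ge1,\quad S\subset P_v.
\]
Each of these inequalities cuts off a simplex of volume $c^{|S|}(1-c)^{m-|S|}/m!$ from the cube. The simplices are disjoint, since the one for $S$ satisfies $x_p<c$ on $S$ and $x_p>c$ off $S$. Their volumes add up to $1/m!$. Altogether, we count the points of a translate of $r^{-1}\Z^N$ in a convex subset of $[0,1]^N$ of volume $\prod_v(1-1/m_v!)$.
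\end{proof}

\subsection*{Vector bundles of rank two}

Now, $C$ is arbitrary again. For $T\subset V$, call a connected component of $C_T$ \emph{odd}, if it has arithmetic genus zero and the total degree of $\ul d$ on it is odd. Let $o(T)$ be the number of odd components.

\begin{Thm}\label{thm:RankTwo}
A $\theta$-semistable vector bundle of rank two and multidegree $\ul d$ exists if and only if
\begin{equation}\label{eq:Tutte}
\beta(Z)+\beta(Z\cup T)+o(T)\le0,\quad\text{for all disjoint } Z,T\subset V.
\end{equation}
\end{Thm}

\begin{proof}
Let $\E=\E_\phi$, and let $F\subset E$ be a subbundle which has rank two on $Z$, rank one on $T$, and rank zero elsewhere. For a connected component $C_{T'}$ of $C_T$, let $b(T')$ be the number of its nodes $e$ with $F_{e^+}\ne F_{e^-}$, and put
\[
\varepsilon(T'):=\sum_{v\in T'}\bigl(2\deg(F_v)-d_v\bigr)-2b(T').
\]
Formula \eqref{eq:Sub} becomes
\begin{equation}\label{eq:Two}
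2\chi_\theta(\E\cap\nu_\star F)=\beta(Z)+\beta(Z\cup T)+\sum_{T'}\varepsilon(T').
\end{equation}

Assume \eqref{eq:Tutte}, and let $\E$ be very general. Normalize $C_{T'}$ at the $b(T')$ nodes just mentioned. It falls into at most $b(T')+1$ connected curves. On such a curve $D$, Inequality \eqref{eq:Count} reads $\sum_v(2\deg(F_v)-d_v)\le1-p_a(D)$. So, $\varepsilon(T')\le1-b(T')$, and $\varepsilon(T')=1$ is possible only if $C_{T'}$ is odd. By \eqref{eq:Two}, the bundle $\E$ is semistable.

Conversely, let $\E$ be semistable. Suppose first that all connected components of $C_T$ are odd. Let $C_{T'}$ be one of them and $d'$ the degree of $\E$ on it. We can smooth $C_{T'}$ to $\mathbb P^1$, and $\E_{|C_{T'}}$ extends to the smoothing. On $\mathbb P^1$, a bundle of rank two and odd degree $d'$ has a line subbundle of degree at least $(d'+1)/2$. Its limit in the relative Quot scheme is a subsheaf of $\E_{|C_{T'}}$ of uniform rank one with Euler characteristic at least $(d'+3)/2$. The saturation of this subsheaf is given by line subbundles $F_v\subset E_v$, $v\in T'$, and has Euler characteristic $\sum_v\deg(F_v)+1-b(T')$. So, $\varepsilon(T')\ge1$, and \eqref{eq:Two} yields \eqref{eq:Tutte}.

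In general, write $T=T_1\sqcup T_2$, where $C_{T_1}$ is the union of the odd components. No node joins $T_1$ and $T_2$, so that
\[
\beta(Z)+\beta(Z\cup T)=\beta(Z\cup T_1)+\beta(Z\cup T_2).
\]
Hence, the inequality for $(Z,T)$ is the mean of those for $(Z,T_1)$ and $(Z\cup T_2,T_1)$.
\end{proof}

\begin{Ex}
Let $C$ be the stable curve of genus two which consists of two copies of $\mathbb P^1$ meeting in three points. Take $r=2$, odd total degree $d$, and the canonical polarization. All semistable sheaves are stable, and $\beta(\{v\})=d_v-d/2-3$. The basic inequalities allow six multidegrees. Exactly one of $d_1,d_2$ is odd, and \eqref{eq:Tutte} amounts to $|d_1-d/2|\le2$. So, Seshadri's moduli space has four irreducible components.
\end{Ex}

\subsection*{Realizing eigenvalue problems}

We finally show that condition (b) occurs in full generality. Multiplying unitary matrices by scalars with product one, we may always arrange that none of them has the eigenvalue one.

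\begin{Thm}\label{thm:Universal}
Let $m\ge3$, and let $\eta^1,\dots,\eta^m\in(0,1)^r$ be rational vectors with $\sum_k|\eta^k|\in\Z$. There are a polarized stable curve of compact type with $1+m(2r+1)$ components and a multidegree $\ul d$, such that the following assertions are equivalent.
\begin{itemize}
\item[\rm i)] There is a semistable vector bundle of rank $r$ and multidegree $\ul d$.
\item[\rm ii)] There are unitary matrices $A_k$ with exponents $\eta^k$ and $A_1\cdots A_m={\rm id}$.
\end{itemize}
\end{Thm}

\begin{proof}
Start with a central $\mathbb P^1$ with $\theta_v=0$ and $\chi_v=\sum_k|\eta^k|$. For each $\eta=\eta^k$, ordered increasingly, we attach an arm. It consists of an elliptic curve $Y_0$, followed by a chain of smooth rational curves $Y_1,\dots,Y_r$, the last of which meets the center. In addition, each of $Y_1,\dots,Y_r$ carries an elliptic tail. Let $e_0,\dots,e_r$ be the nodes along the arm, labeled so that $e_i^-\in Y_i$. Put
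\[
\eta_{r+1}:=0,\qquad t_r:=|\eta|,\qquad t_i:=|\eta|-r\eta_{i+1}+i,\quad 0\le i<r.
\]
We choose the pair $(d_v,\theta_v)$ to be $(0,-1)$ on the tails, $(0,t_0/r-1)$ on $Y_0$, $(-1,\eta_i-\eta_{i+1})$ on $Y_i$, $1\le i<r$, and $(r-1,\eta_r)$ on $Y_r$.

Then, (a) says precisely that the weights on $Y_i$ at its tail are zero and that $|\alpha^{e_i^+}|=t_i$, $i=0,\dots,r$. Let $\la$ be the increasing rearrangement of $\alpha^{e_r^+}$. Condition (b) on $Y_1,\dots,Y_r$ says that the entries of $\alpha^{e_i^+}$ are, up to order, congruent to the numbers $\la_j-\eta_{i+1}$ modulo $\Z$, for $0\le i<r$. These numbers lie in $(-1,1)$. To move one of them into $[0,1]$, we must add one if it is negative, may add one if it is zero, and must leave it unchanged otherwise. So, the sum $t_i$ can be achieved if and only if
\[
\bigl|\{\,j\mid\la_j<\eta_{i+1}\,\}\bigr|\le i\le\bigl|\{\,j\mid\la_j\le\eta_{i+1}\,\}\bigr|.
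\]
This holds for $\la=\eta$. Conversely, it implies $\la_{i+1}\ge\eta_{i+1}$, $0\le i<r$, and then $|\la|=|\eta|$ forces $\la=\eta$. Therefore, $\ul d$ is $\theta$-admissible if and only if (b) holds at the center with exponents $\eta^1,\dots,\eta^m$. This is ii).

Tensoring with a line bundle of large degree on every component makes all $\theta_v$ positive. Since they are rational, they then come from a polarization. We conclude with Theorem \ref{thm:Main}.
\end{proof}

\section*{Summary and outlook}

Theorem \ref{thm:Main} classifies the irreducible components of the stack of semistable sheaves of uniform rank on an arbitrary nodal curve and, in genus at least two, those of the moduli space of stable sheaves. In particular, it gives the components of Seshadri's projective moduli space whenever all semistable sheaves are stable. For the remaining polarizations, we have not decided which components of the stack without stable points give components of the coarse space. It would also be interesting to find the analog of Theorem \ref{thm:Glue} for principal bundles, and to study the boundary of the convex set in Proposition \ref{prop:Convex}.

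\section*{Appendix}
\renewcommand\thesection{\Alph{section}}
\setcounter{section}{1}
\setcounter{Ex}{0}

Let $\E=\E_\phi$ be a vector bundle on $C$, $E=\nu^\star\E$, $F\subset E$ a subbundle, $Q:=E/F$, and $u_e:=\dim(F_{e^+}+F_{e^-})$. Taking the difference of the values at $e^+$ and $e^-$ defines a linear map
\[
\partial\colon H^0(\wt C,F^\vee\otimes Q)\lra\bigoplus_{e\in N}\Hom\bigl(F_{e^+}\cap F_{e^-},\,W/(F_{e^+}+F_{e^-})\bigr).
\]
We call $F$ \emph{unobstructed}, if $H^1(\wt C,F^\vee\otimes Q)=0$ and $\partial$ is surjective.

\begin{Prop}\label{prop:Unobstructed}
{\rm i)} If $\E$ is very general among the bundles of its rank and multidegree, then every subbundle $F\subset E$ is unobstructed. In particular, for every $T\subset V$ and every set $N'$ of nodes both of whose branches lie on components in $T$,
\begin{equation}\label{eq:Count}
\sum_{v\in T}\chi(F_v^\vee\otimes Q_v)\ge\sum_{e\in N'}\dim(F_{e^+}\cap F_{e^-})\cdot(r-u_e).
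\end{equation}

{\rm ii)} If $F$ is unobstructed for some $\E$, then the general bundle of the same rank and multidegree has a subbundle with the same type and the same numbers $u_e$.
\end{Prop}

\begin{proof}
Let $B$ be a smooth irreducible chart of the stack of framed bundles on $\wt C$. The subbundles of a given type and with given numbers $u_e$ form a locally closed subscheme $S$ of the relative Quot scheme over $B$. The condition at $e$ is that $(F_{e^+},F_{e^-})$ lie in a certain $\GL(W)$-orbit. The normal space of that orbit is the summand for $e$ in the target of $\partial$, and $\partial$ is the derivative of these conditions along the fiber of the Quot scheme.

i) There are countably many schemes $S$. By generic smoothness, their tangent maps to $B$ are surjective at all points over a very general point of $B$. So, $F$ lifts to every first order deformation of $E$. Since $H^1(E^\vee\otimes E)\lra H^1(F^\vee\otimes Q)$ is surjective, its target vanishes. Next, deformations of the framing alone move $(F_{e^+},F_{e^-})_{e\in N}$ in all normal directions. As these deformations lift to $S$, the map $\partial$ is surjective. The components of $\partial$ for $e\in N'$ depend only on the sections over the components in $T$. Comparing dimensions gives \eqref{eq:Count}.

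ii) Since $H^1(F^\vee\otimes Q)=0$, the Quot scheme is smooth over $B$ at $F$. Since $\partial$ is surjective, so is $S$. The image of $S$ therefore contains a non-empty open subset of $B$.
\end{proof}

\end{document}
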